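\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{latexsym}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large \bf Percolation on $Z^d$ merged with a classical random graph:
The largest components on the whole phase diagram}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bond percolation with parameter $p$ in a box of $Z^d$ with $n$ vertices is
merged with the random graph $G(n,c/n)$. Turova and Vallier found the size of
the giant component for fixed $c$ and fixed $p<p_c$. We prove that their fixed
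point equation, written for the finite box, gives the asymptotic size of the
largest component if and only if one explicit parameter tends to infinity. Here
$p\in[0,1]$ and $c$ may depend on $n$ in any way, and the box may be replaced
by any finite graph. For all fixed $p<1$ and $c>0$ off the critical curve we
find the limit law of the largest non-giant component, which reveals a second
transition in the region $p>p_c$. On the critical curve, for $0<p<p_c$, the
largest component has order $n^{2/3}$ if $d\leq 3$, but $n^{2/d}\log n$ if
$d\geq 4$.
\end{abstract}

\section{Introduction.}

Let $B(N)=\{-N,\ldots,N\}^d$, $d\geq1$, and $n=|B(N)|$. The random graph
$G_N(p,c)$ on $B(N)$, introduced by Turova and Vallier \cite{TV}, has a
short-range edge with probability $p$ between any two nearest neighbours, and a
long-range edge with probability $c/n$ between any two vertices, all edges
being independent. We write $C_1\geq C_2\geq\ldots$ for the numbers of vertices
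in its components. The word {\it cluster} is reserved for the components formed
by the short-range edges alone.

We first collect the facts on percolation which enter the statements (see
\cite{G}). Let $C$ be the open cluster of the origin in $Z^d$, let $p_c$ be the
critical probability, and put
\[
\pi_j=\PP\{|C|=j\},\quad \theta=\PP\{|C|=\infty\},\quad
\chi^f=\sum_{j\geq1}j\pi_j,\quad \varphi(s)=\sum_{j\geq1}\pi_je^{sj}.
\]
For $0<p<p_c$ one has $\pi_j=e^{-(\zeta+o(1))j}$ with $0<\zeta<\infty$; we set
$\zeta=\infty$ for $p=0$. For $p\geq p_c$ one has $\EE|C|=\infty$. For
$p_c<p<1$ the Wulff construction (\cite{ACC} for $d=2$, \cite{Ce1,Ce2} for
$d\geq3$) gives the limit
\begin{equation}\label{wulff}
\omega=-\lim_{j\to\infty}j^{-(d-1)/d}\log\PP\{j\leq|C|<\infty\}\in(0,\infty).
\end{equation}

Set $c^{cr}(p)=1/\EE|C|$, which is zero for $p\geq p_c$. The main theorem of
\cite{TV} concerns fixed $c$ and fixed $p<p_c$. It states that for
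$c\geq c^{cr}$ the ratio $C_1/n$ converges in probability to the maximal
solution of
\begin{equation}\label{be}
\beta=1-\varphi(-c\beta),
\end{equation}
and that for $c<c^{cr}$ one has $C_1\leq(\alpha+o(1))\log n$ {\bf whp} (with
probability tending to one), with an explicit $\alpha=\alpha(p,c)$. The
matching lower bound was asked for in \cite{TV} and proved by Turova \cite{T}.

Our first result removes all restrictions on the parameters from the law of
large numbers. Let $Y_N$ be the size of the cluster in $B(N)$ of a uniformly
chosen vertex. For $0<c<n$ put
\[
t=-\log(1-c/n),
\]
so that $tn=c+O(1/n)$ for bounded $c$. Let $\beta_N$ be the maximal solution of
\begin{equation}\label{beN}
\beta_N=1-\EE\, e^{-tn\beta_NY_N},
\end{equation}
which is positive if and only if $tn\,\EE Y_N>1$, and define
\begin{equation}\label{Lam}
\Lambda_N=tn^2\beta_N^2\Big(1-tn\,\EE\big\{Y_Ne^{-tn\beta_NY_N}\big\}\Big).
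\end{equation}

\begin{theo}\label{T1}
Let $d,N\geq1$, $0\leq p\leq1$ and $0<c<n$ be such that $\beta_N>0$.

\medskip\noindent
i) There is an absolute constant $A$ such that for all $0<\eps<1$
\[
\PP\Big\{|C_1-n\beta_N|>\eps n\beta_N\ \mbox{ or }\ C_2>\eps n\beta_N\Big\}
\leq\frac{A}{\eps^2\Lambda_N}.
\]

\noindent
ii) For every $K>0$ there is $\eta>0$, depending only on $K$, such that
$\Lambda_N\leq K$ implies
\[
\PP\{C_1\geq(1+\eta)n\beta_N\}\geq\eta.
\]

\noindent
Hence, for arbitrary sequences $p=p_N$ and $c=c_N$ with $\beta_N>0$,
\[
\frac{C_1}{n\beta_N}\stackrel{P}{\rightarrow}1
\quad\mbox{ if and only if }\quad\Lambda_N\rightarrow\infty .
\]
All this remains true, with the same constants, if percolation in $B(N)$ is
replaced by any random graph on $n$ vertices with independent edges.
\end{theo}

In particular, $p_N$ may equal $p_c$ or approach it from either side at any
speed, while $c_N\to0$. For $p=0$ and $tn\downarrow1$ one has
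$\Lambda_N\sim4n(tn-1)^3$, and we recover the classical condition of Bollob\'as
\cite{B} and {\L}uczak \cite{Lu}. (See \cite{HJL} for the corresponding
question in the configuration model.) For fixed parameters we obtain the
following.

\begin{cor}\label{Co1}
Fix $0\leq p\leq1$ and $c>c^{cr}(p)$. Then $\beta_N$ converges to the positive
solution $\beta$ of (\ref{be}), $C_1=n\beta_N+O_P(\sqrt n)$, and $C_2=o_P(n)$.
\end{cor}

Next we turn to the components of logarithmic size. Let
\[
C^*=\left\{\begin{array}{ll}C_1,&\mbox{ if }c<c^{cr}(p),\\
C_2,&\mbox{ if }c>c^{cr}(p),\end{array}\right.
\qquad\quad
\frac1\alpha=\sup_{s\in\mathbb R}\big\{s+c-c\varphi(s)\big\}.
\]

\begin{theo}\label{T2}
Fix $d\geq1$, $0\leq p<1$ and $c>0$ with $c\neq c^{cr}(p)$. Then
$0<\alpha<\infty$, and there are real numbers $a_N$ such that
\begin{equation}\label{gum}
\sup_{k\in\mathbb Z}\Big|\PP\{C^*<k\}-\exp\big(-e^{-(k-a_N)/\alpha}\big)\Big|
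\rightarrow0
\end{equation}
as $N\to\infty$. In particular, $C^*=a_N+O_P(1)$.

\medskip\noindent
i) If $p\leq p_c$ or $c\chi^f\geq1$, then the equation $c\varphi'(s)=1$ has a
unique root $s_*$, and one can take
\[
\frac{a_N}{\alpha}=\log n-\frac52\log\log n-
\log\Big(c\,\alpha^{5/2}(1-e^{-1/\alpha})\sqrt{2\pi c\varphi''(s_*)}\Big).
\]

\noindent
ii) If $p>p_c$ and $c\chi^f<1$, then $\alpha=1/(c\theta)$ and
\[
\frac{a_N}{\alpha}=\log n-(\omega+o(1))
\Big(\alpha(1-c\chi^f)\log n\Big)^{(d-1)/d}.
\]
\end{theo}

For $p=0$ this goes back to Erd\H{o}s and R\'enyi \cite{ER}. Observe that the
curve $c\chi^f(p)=1$ has two branches. The branch over $p<p_c$ is the critical
curve of \cite{TV}. Across the branch over $p>p_c$ the mean-field correction
$\frac52\log\log n$ is replaced by a term of surface order. In the proof this
term arises from a single large finite cluster.

\begin{rem}
For $c<c^{cr}$ our $\alpha$ is the constant of \cite{TV}, where it is defined
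through the root $s_*/c$. Exponential decay of $\pi_j$ does not by itself
guarantee that this root exists for small $c$. One needs
$\varphi'(\zeta-)=\infty$, which we prove in Lemma \ref{Lsteep}. At the single
value $p=p_c$, Theorem \ref{T2} uses $\theta(p_c)=0$. For $3\leq d\leq10$ this
was proved only recently, following a reduction by Kozma and Nitzan \cite{KN};
see \cite[Corollary 1.2]{WY} and the references there. It is not used anywhere
else.
\end{rem}

It remains to consider the critical curve and its neighbourhood. Put
\[
\sigma_k=n\,\EE Y_N^{k-1},\qquad
\lambda_N=(t\sigma_2-1)\,\sigma_2\,\sigma_3^{-2/3},
\]
and for $p<p_c$ write $\chi=\EE|C|$ and $\chi_2=\EE|C|^2$. Let
$\gamma_1(\lambda)\geq\gamma_2(\lambda)\geq\ldots$ be the lengths of the
excursions above past minima of a standard Brownian motion with drift
$\lambda-\tau$ at time $\tau$, as in Aldous \cite{A}.

\begin{theo}\label{T3}
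i) Let $p=p_N$ be such that the maximal diameter of a cluster in $B(N)$, in the
norm $\|\cdot\|_\infty$, is $o_P(N)$; this holds for any fixed $p<p_c$. If
$\lambda_N\to\lambda\in\mathbb R$, then
\[
\sigma_3^{1/3}\sigma_2^{-1}\,(C_1,C_2,\ldots)\stackrel{d}{\rightarrow}
(\gamma_1(\lambda),\gamma_2(\lambda),\ldots)\quad\mbox{ in }\ell^2 .
\]

\noindent
ii) Fix $p<p_c$. If $\eps_N:=1-t\sigma_2\to0$ and $n\eps_N^3\to\infty$, then
\[
\frac{\eps_N^2\,C_1}{\log(n\eps_N^3)}\stackrel{P}{\rightarrow}
\frac{2\chi_2}{\chi}.
\]
\end{theo}

The boundary of the box shifts the critical window by an amount of order $1/N$,
so the behaviour at $c=c^{cr}$ depends on the dimension. Let $C^{(j)}$ be the
cluster of the origin in the half-space $\{v\in Z^d:v_1\geq-j\}$, and let
$b=2d\sum_{j\geq0}(\chi-\EE|C^{(j)}|)$.

\begin{cor}\label{Co2}
Fix $0<p<p_c$ and $c=c^{cr}(p)$. Then $0<b<\infty$. If $d\leq3$, then
\[
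n^{-2/3}C_1\stackrel{d}{\rightarrow}\chi\chi_2^{-1/3}\gamma_1(\lambda),
\]
where $\lambda=0$ for $d\leq2$ and $\lambda=-b\chi_2^{-2/3}$ for $d=3$. If
$d\geq4$, then
\[
\frac{C_1}{n^{2/d}\log n}\stackrel{P}{\rightarrow}
\frac{2(d-3)\chi\chi_2}{d\,b^2}.
\]
\end{cor}

Thus the asymptotics of $C_1$ are determined for every $d$ and every fixed pair
$(p,c)$ with $c>0$. For sequences $p_N\to p_c$ with bounded $\Lambda_N$ we
determine them only under the assumptions of Theorem \ref{T3} i). The general
question there contains that of the largest cluster in critical percolation.

As in \cite{TV}, we contract the clusters to macro-vertices. The theory of
inhomogeneous random graphs \cite{BJR} applied in \cite{TV} works with a fixed
limiting kernel and does not give the size of a giant of vanishing density. We
use instead the encoding of the components by a walk, due to Limic \cite{Li}
and to Martin and R\'ath \cite{MR}; it was applied to the giant of $G(n,c/n)$
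in \cite{CLL}. The mean of this walk depends on the percolation configuration,
and the main difficulty is to control it near $p_c$, where little is known
about the clusters. This is done by Lemma \ref{Lvar}, a variance bound for the
magnetization which holds on every finite graph and which we have not found in
the literature. Theorems \ref{T2} and \ref{T3} ii) are proved by counting tree
components in the manner of \cite{ER}. Theorem \ref{T3} i) is deduced from
results of Aldous \cite{A} and Hutchcroft \cite{H}.

\section{Proofs.}

The letter $A$ denotes positive finite constants which may change from line to
line. Up to the end of the proof of Theorem \ref{T1} i) they are absolute.

\subsection{The multigraph on macro-vertices.}

Let $x_1,x_2,\ldots$ be the sizes of the clusters in $B(N)$. Following
\cite{TV}, we regard the $i$-th cluster as a macro-vertex of {\it type} $x_i$.
Put $S_k=\sum_ix_i^k$, so that $S_1=n$ and $\EE S_k=\sigma_k$. In this
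subsection and the next one the types are given, and probabilities are
conditional on them.

Macro-vertices $i\neq j$ are joined by a long-range edge with probability
$1-e^{-tx_ix_j}$, independently. The components keep their law if we put
$Po(tx_ix_j)$ edges between $i$ and $j$, and $Po(tx_i^2/2)$ loops at $i$. Trees
and cycles will refer to this multigraph. The {\it size} of a set of
macro-vertices is the sum of their types.

Let $I_1,\ldots,I_r$ be disjoint sets of sizes $k_1,\ldots,k_r$, and let
$k=\sum_lk_l$. The edges and loops meeting these sets have total intensity
$tkn-tk^2/2$. Hence, by the weighted form of Cayley's formula,
\begin{equation}\label{tree}
\PP\{I_1,\ldots,I_r\mbox{ are tree components}\}
=e^{-tkn+tk^2/2}\prod_{l=1}^r\Big(\frac1{tk_l^2}\prod_{i\in I_l}tk_lx_i\Big).
\end{equation}
A union bound over spanning trees gives for any set $I$ of size $k$
\begin{align}
\PP\{I\mbox{ is a component}\}&\leq\frac{e^{-tk(n-k)}}{tk^2}\prod_{i\in I}tkx_i
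\nonumber\\
&=e^{tk^2/2}\,\PP\{I\mbox{ is a tree component}\}.\label{comp}
\end{align}

Suppose that $tS_2<1$. The expected number of paths starting at $i$, each
weighted by the type of its other end, is at most
$\sum_{r\geq0}x_i(tS_2)^r=x_i/(1-tS_2)$. The expected number of cycles through
$i$, including loops and double edges, is at most $tx_i^2/(1-tS_2)$. Any three
macro-vertices of one component are joined to some $i$ by edge-disjoint paths.
Any macro-vertex of a component which is not a tree is joined to a cycle by a
path edge-disjoint from it. Therefore
\begin{equation}\label{third}
\EE\sum_jC_j^3\leq\frac{S_3}{(1-tS_2)^3},
\end{equation}
\begin{equation}\label{cyc}
\EE\{\mbox{total size of the non-tree components}\}\leq\frac{tS_3}{(1-tS_2)^2}.
\end{equation}

\subsection{A queue related to the multigraph.}\label{Squeue}

Fix $h>0$ and put $z_i=hx_i$, $a=h^2/t$. Let $\xi_i$ be independent exponential
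variables with rates $z_i$. Customer $i$ arrives at a single server at time
$\xi_i$ and needs $z_i/a$ units of service; customers are served in order of
arrival. While $i$ is served, each customer $j$ who has not yet come arrives
with probability $1-e^{-z_iz_j/a}=1-e^{-tx_ix_j}$, independently. So the queue
performs a breadth-first search of our graph, and the components may be
identified with the busy periods (cf.\ \cite{Li,MR}). A busy period of length
$\ell$ corresponds to a component of size $\ell h/t$. Define
\[
W(\tau)=\sum_iz_i{\bf 1}\{\xi_i\leq\tau\}-a\tau,\qquad
g(\tau)=\EE W(\tau)=\sum_iz_i(1-e^{-\tau z_i})-a\tau .
\]
The workload at time $\tau$ is $(W(\tau)-\inf_{[0,\tau]}W)/a$. In particular,
the server is busy whenever $W>0$.

We shall often use the increasing function
\[
\psi(z)=1-(1+z)e^{-z}=z^2\int_0^1ye^{-yz}\,dy .
\]
The ratio $\psi(z)/z^2$ decreases, and
\begin{equation}\label{psi}
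\max\big\{z^2e^{-z},\,(1-e^{-z})^2\big\}\leq2\psi(z)\leq z^2 .
\end{equation}
The function $g$ is concave, while $g(\tau)/\tau$ is convex, with
\begin{equation}\label{der}
\big(g(\tau)/\tau\big)'=-\tau^{-2}\sum_iz_i\psi(\tau z_i).
\end{equation}
If $g(1)=0$ and $L=-g'(1)=\sum_iz_i\psi(z_i)$, then comparing these two
functions with their tangents at $1$ we get
\begin{equation}\label{tang}
\tau(1-\tau)L\leq g(\tau)\leq(1-\tau)L,\qquad\tau>0.
\end{equation}

\begin{prop}\label{Pmax}
Let the $\xi_i$ be independent exponential variables with arbitrary rates
$r_i>0$. Then for $0<T_0\leq T$ and $y>0$
\[
\PP\Big\{\inf_{T_0\leq\tau\leq T}\frac{W(\tau)}\tau\leq\frac{\EE W(T)}T-y\Big\}
\leq\frac1{y^2T^2}\sum_i\frac{z_i^2(1-e^{-r_iT})^2}{e^{r_iT_0}-1}.
\]
\end{prop}

\noindent
{\bf Proof.} Since $(1-e^{-r\tau})/\tau$ decreases in $\tau$, for $\tau\leq T$
we have
\[
\frac{W(\tau)}\tau\geq\sum_iz_i\,\frac{1-e^{-r_iT}}T\,
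\frac{{\bf 1}\{\xi_i\leq\tau\}}{1-e^{-r_i\tau}}-a .
\]
As $\tau$ decreases, the right-hand side is a martingale with mean
$\EE W(T)/T$. Computing its variance at $T_0$ and applying Kolmogorov's
inequality gives the claim. \hfill$\Box$

\begin{lem}\label{Lq}
Let $g(1)=0$, $L=-g'(1)$ and $0<\eps\leq1/4$. With probability at least
$1-A/(\eps^2L)$ one busy period has length in $[1-2\eps,1+\eps]$, and all the
others have length at most $\eps$.
\end{lem}

\noindent
{\bf Proof.} We may assume that $\eps^2L\geq1$. For $r_i=z_i$ and
$1/2\leq T\leq1$, the bound in Proposition \ref{Pmax} is at most $8L/(T_0y^2)$
by (\ref{psi}), and $\EE W(T)/T\geq(1-T)L$ by (\ref{tang}). Take $(T_0,T,y)$
equal to
\[
(\eps,\tfrac12,\tfrac L2),\qquad(\tfrac12,1-\eps,\eps L),\qquad
(2^{-j-1},1,2^{j-1}\eps L),\quad j\geq0,
\]
using the last choice for $\tau\in[2^{-j-1},2^{-j}]$. We conclude that outside
an event of probability $A/(\eps^2L)$
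\[
W>0\ \mbox{ on }[\eps,1-\eps],\qquad W\geq-\eps L/2\ \mbox{ on }[0,1].
\]
Further, $g(1+\eps)\leq-\eps L$ and
$\Var W(1+\eps)\leq2\sum_iz_i^3e^{-z_i}\leq4L$, so that $W(1+\eps)<-\eps L/2$
outside another such event. Then one busy period contains $[\eps,1-\eps]$ and
ends by time $1+\eps$. All the earlier ones lie in $[0,\eps]$.

To bound the later ones, let $R_k=\sum_iz_i^k{\bf 1}\{\xi_i>3/4\}$. By
(\ref{der}), (\ref{tang}) and $\psi(\tau z)\geq\tau^2\psi(z)$ we have
$\tau g'(\tau)\leq(1-\tau-\tau^2)L$ for $\tau\leq1$. Hence
\[
\EE R_2=a+g'(3/4)\leq a-\tfrac5{12}L,\qquad
\Var R_2+\EE R_3\leq\sum_i(z_i^4+z_i^3)e^{-3z_i/4}\leq AL,
\]
and so $\PP\{R_2>a-L/3\}\leq A/L$. Condition on the history up to the first
moment after $3/4$ at which the server is idle. The subsequent busy periods are
the components of the multigraph on the customers who have not yet come. On
$\{R_2\leq a-L/3\}$, by (\ref{third}), the expected sum of the cubes of their
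lengths is at most $R_3/(a-R_2)^3\leq27R_3/L^3$. Thus one of them is longer
than $\eps$ with probability at most
$A/L+A/(\eps^3L^2)\leq2A/(\eps^2L)$. \hfill$\Box$

\subsection{On the fluctuations and the moments of the types.}

Up to and including (\ref{mom}), we consider an arbitrary finite graph whose
edges $e$ are open independently with probabilities $p_e$. The cluster of $v$
is denoted by $C(v)$. For $h>0$ let
\[
F(h)=\sum_v\big(1-e^{-h|C(v)|}\big)=\sum_ix_i(1-e^{-hx_i}),\qquad
D(h)=\EE\sum_ix_i\psi(hx_i).
\]
The mean $m(h)=\EE F(h)$ is the total magnetization in the field $h$, in the
sense of \cite{AB}, and $D(h)=m(h)-hm'(h)$.

\begin{lem}\label{Lvar}
For every $h>0$
\[
\Var F(h)\leq\frac{4D(h)}h .
\]
\end{lem}

\noindent
{\bf Proof.} Write $F=F(h)$. It suffices to prove that for each vertex $v$
\begin{equation}\label{cov}
-h\Cov\big(e^{-h|C(v)|},F\big)\leq4\,\EE\psi(h|C(v)|),
\end{equation}
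and to sum over $v$. Explore $C(v)$ as follows. At each step choose, by a fixed
rule, an unexamined edge with exactly one end in the set of vertices already
known to be joined to $v$, and reveal its state. When no such edge is left,
this set is $C(v)$. Let ${\cal F}_j$ be the information after $j$ steps, and
consider the martingales
\[
r_j=\EE\{e^{-h|C(v)|}\mid{\cal F}_j\},\qquad F_j=\EE\{F\mid{\cal F}_j\}.
\]
The final value of $r_j$ is $e^{-h|C(v)|}$. Hence the covariance in (\ref{cov})
equals $\sum_j\EE(r_{j+1}-r_j)(F_{j+1}-F_j)$.

Condition on ${\cal F}_j$. Let $e$ be the next edge and $u$ its outer end. Let
$(r^0,F^0)$ and $(r^1,F^1)$ be the values of $(r_{j+1},F_{j+1})$ when $e$ is
closed and open, respectively. Then $r^1\leq r^0$, and
\begin{equation}\label{step}
-\EE\{(r_{j+1}-r_j)(F_{j+1}-F_j)\mid{\cal F}_j\}=p_e(1-p_e)(r^0-r^1)(F^1-F^0).
\end{equation}
Let $\EE^0$ refer to the product measure in which the examined edges have their
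revealed states and $e$ is closed. In such a configuration put $y=h|C(v)|$ and
$z=h|C(u)|\,{\bf 1}\{u\notin C(v)\}$. Opening $e$ increases $hF$ by
\[
ye^{-y}(1-e^{-z})+ze^{-z}(1-e^{-y})\leq2(1-e^{-z}),
\]
and it decreases $e^{-h|C(v)|}$ by $e^{-y}(1-e^{-z})$.

Given $C(v)=U$, the edges with no end in $U$ have their original law. So
$\EE^0\{1-e^{-z}\mid C(v)=U\}$ is zero if $u\in U$, and otherwise it is the mean
of $1-e^{-h|C(u)|}$ in the graph with $U$ deleted. This is a decreasing
function of $U$, and so is $e^{-h|U|}$. The Harris inequality now gives
\begin{equation}\label{har}
r^0-r^1=\EE^0\{e^{-y}(1-e^{-z})\}\geq r^0\,\EE^0\{1-e^{-z}\}
\geq\frac{hr^0}2\,(F^1-F^0).
\end{equation}

Let $\Phi(r)=r\log r-r+1\geq0$. Since $\Phi''\geq1/r^0$ on $[r^1,r^0]$,
\[
\EE\{\Phi(r_{j+1})\mid{\cal F}_j\}-\Phi(r_j)\geq
p_e(1-p_e)\frac{(r^0-r^1)^2}{2r^0}.
\]
By (\ref{har}), the last expression is at least $h/4$ times (\ref{step}).
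Taking expectations and summing over $j$, we bound the left-hand side of
(\ref{cov}) by $4\,\EE\Phi(e^{-h|C(v)|})$. As $\Phi(e^{-y})=\psi(y)$, this is
(\ref{cov}). \hfill$\Box$

\bigskip

We also need a standard bound: if $f\geq0$ is nondecreasing, then
\begin{equation}\label{bkvar}
\Var\sum_ix_if(x_i)\leq\EE\sum_ix_i^2f(x_i)^2 .
\end{equation}
Indeed, given $C(v)$, the cluster of a vertex $u\notin C(v)$ is a cluster in a
subgraph. So the pairs $u,v$ in different clusters contribute to the second
moment of $\sum_vf(|C(v)|)$ at most the square of its mean.

Let $M=\min\{k:\PP\{\max_ix_i\geq k\}\leq1/e\}$. Since $M\geq2$,
\begin{equation}\label{half}
\PP\{\max_ix_i\geq M/2\}>1/e .
\end{equation}

\medskip\noindent
{\bf Theorem} [\cite{H}, Theorem 2.2] {\it There is an absolute constant $A$
such that for all $y\geq1$ and all vertices $v$}
\begin{equation}\label{hut}
\begin{array}{c}
\PP\{\max_ix_i\geq yM\}\leq Ae^{-y/A},\\[2mm]
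\PP\{|C(v)|\geq yM\}\leq Ae^{-y/A}\,\PP\{|C(v)|\geq M\}.
\end{array}
\end{equation}

\noindent
Integrating the second bound and summing over $v$, we get for
$1\leq j\leq k\leq6$
\begin{equation}\label{mom}
\sigma_k\leq A\,\EE\sum_ix_i\min(x_i,M)^{k-1}\leq AM^{k-j}\sigma_j .
\end{equation}

We return to the box $B(N)$, and denote the cluster of $v$ in it by $C^N(v)$.
Let $\widehat\pi_j$ be the fraction of vertices with $|C^N(v)|=j$. This event
depends only on the edges within distance $j$ of $v$, and it has probability
$\pi_j$ if $v$ is farther than $j$ from the boundary. So $\widehat\pi_j$ has
bias $O(j/N)$ and variance $O(j^d/n)$, whence
\begin{equation}\label{emp}
\EE|\widehat\pi_j-\pi_j|=O(j^dN^{-1/2})
\end{equation}
uniformly in $j$. Also $|C^N(v)|$ is stochastically dominated by $|C|$. For
fixed $p<p_c$, $k\geq1$ and $0<s<\zeta$, this together with (\ref{emp}) and
(\ref{bkvar}) gives
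\begin{equation}\label{sub}
\frac{\sigma_k}n\to\EE|C|^{k-1},\qquad\Var S_k=O(n),\qquad
\EE\sum_ix_ie^{sx_i}\leq n\varphi(s).
\end{equation}

\begin{lem}\label{Lsteep}
If $0<p<p_c$, then $\varphi'(s)\geq(2(\zeta-s))^{-1/2}$ for $0\leq s<\zeta$.
\end{lem}

\noindent
{\bf Proof.} We insert exponential weights into the tree-graph inequality of
Aizenman and Newman \cite{AN}. For increasing functions $f,f'\geq0$ of the set
$O$ of open edges, put
$(f\circ f')(O)=\max_{O'\subseteq O}f(O')f'(O\setminus O')$. This function is
again increasing, and the functional form of the BK inequality (see \cite{GR})
states that
\begin{equation}\label{fbk}
\EE(f\circ f')\leq\EE f\,\EE f' .
\end{equation}
Here is the short induction. Let subscripts indicate the state of one edge, and
let $H=f\circ f'$. Then $H_0=f_0\circ f'_0$ and
$H_1=\max(f_1\circ f'_0,f_0\circ f'_1)$, so that $H_1\leq f_1\circ f'_1$ and
$H_0+H_1\leq f_1\circ f'_0+f_0\circ f'_1$. It remains to apply the induction
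hypothesis to the terms of
\[
\EE H=\EE\{(1-p)^2H_0+p(1-p)(H_0+H_1)+p^2H_1\}.
\]

For $s\geq0$ define in $B(N)$ the increasing functions
\[
f_{uv}=f_{vu}=e^{s(|C^N(u)|-1)}{\bf 1}\{v\in C^N(u)\},
\]
and let $R_N(s)=\max_u\sum_v\EE f_{uv}$. Suppose that $v,v'\in C^N(u)$. The
$|C^N(u)|-1$ edges of a spanning tree of this cluster can be split into three
subtrees, possibly trivial, which have a common vertex $o$ and contain $u$, $v$
and $v'$, respectively. Therefore
\[
e^{s(|C^N(u)|-1)}{\bf 1}\{v,v'\in C^N(u)\}\leq
\sum_o(f_{ou}\circ f_{ov})\circ f_{ov'} .
\]
Sum over $v,v'$ and use (\ref{fbk}) twice. This shows that the derivative in
$s$ of $\sum_v\EE f_{uv}$ is at most $R_N(s)^3$ for every $u$. Hence
\[
R_N(s)^{-2}\leq R_N(s')^{-2}+2(s'-s),\qquad s'>s .
\]
As $N\to\infty$, $R_N(s)$ tends to $\EE|C|e^{s(|C|-1)}$. This is at most
$\varphi'(s)$ for $s<\zeta$, and it is infinite for $s>\zeta$. Let
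$N\to\infty$ and then $s'\downarrow\zeta$. \hfill$\Box$

\subsection{Proof of Theorem \ref{T1}.}

The argument applies to any finite graph. Put $h_0=tn\beta_N$. Then
(\ref{beN}) and (\ref{Lam}) read
\[
m(h_0)=h_0/t=n\beta_N,\qquad\Lambda_N=h_0D(h_0).
\]
The function $g(\tau)=hF(\tau h)-a\tau$ of Section \ref{Squeue} is now random,
since it depends on the types.

\medskip\noindent
{\it Part i).} Take $h=h_0$ and $0<\eps\leq1/4$. The function $\EE g$ vanishes
at $1$, has derivative $-\Lambda_N$ there, and inherits the two convexity
properties of $g$. So it satisfies (\ref{tang}) with $L=\Lambda_N$. As $D(h)$
increases and $D(h)/h^2$ decreases, Lemma \ref{Lvar} gives
\[
\Var g(\tau)\leq4h_0D(\tau h_0)/\tau\leq8\Lambda_N,\qquad1/2\leq\tau\leq2 .
\]
By Chebyshev's inequality, with probability at least $1-A/(\eps^2\Lambda_N)$
\[
g(1/2)\geq\Lambda_N/8,\qquad g(1-\eps)>0>g(1+\eps).
\]
Fix such types. Then $g$ has a zero $\widehat\tau\in(1-\eps,1+\eps)$, and
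$-g'(\widehat\tau)\geq\Lambda_N/8$ by concavity. Replacing $h_0$ by
$\widehat\tau h_0$ turns $g(\tau)$ into $\widehat\tau g(\widehat\tau\tau)$. So
Lemma \ref{Lq} applies with
$L=-\widehat\tau^2g'(\widehat\tau)\geq\Lambda_N/16$, and a unit of time
corresponds to $\widehat\tau n\beta_N$ vertices. Thus, outside an event of
probability $A/(\eps^2\Lambda_N)$, both $|C_1-n\beta_N|$ and $C_2$ are at most
$3\eps n\beta_N$. Rescaling $\eps$ proves i).

\medskip\noindent
{\it Part ii).} Here all constants depend only on $K$. We shall show that $W$
stays positive for too long with a probability bounded from below. First we
select favourable types, and then we speed up the arrivals at a bounded cost in
entropy.

The function $hD(h)$ increases continuously to infinity. Choose $h\geq h_0$
with
\[
hD(h)=\EE\sum_iz_i\psi(z_i)=K,
\]
and put $\tau_0=h_0/h\leq1$. Then $\EE g(\tau_0)=0$, and a busy period of
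length $\tau_0$ corresponds to $n\beta_N$ vertices. By (\ref{half}) we have
$(hM/2)\psi(hM/2)\leq eK$, so $hM\leq A$. Now (\ref{mom}) and (\ref{psi}) give
\begin{equation}\label{zmom}
\EE\sum_iz_i^k\leq A\quad(3\leq k\leq6),\qquad\EE\sum_iz_i^3\geq2K .
\end{equation}
The bound for $k=4$ shows that at least half of the last expectation comes from
terms with $z_i\leq A$. Hence
\[
\Gamma:=\sum_iz_i^3e^{-2(z_i+z_i^2)}
\]
satisfies $\EE\Gamma\geq\gamma$ for a constant $\gamma>0$. Choose a constant
$0<\delta\leq1/2$ with $\delta\,\EE\sum_iz_i^3\leq\gamma/4$, and put
\[
T=\tau_0+2\delta\leq2,\qquad Z=g(T)/T+\Gamma/2 .
\]
By (\ref{der}) and (\ref{psi}) we have $-\gamma/4\leq\EE g(T)/T\leq0$, and so
$\EE Z\geq\gamma/4$. By (\ref{bkvar}),
\[
\Var\big(g(T)/T\big)\leq\EE\sum_iz_i^4,\qquad
\Var\sum_iz_i^3\leq\EE\sum_iz_i^6,
\]
and since $\Gamma\leq\sum_iz_i^3$, (\ref{zmom}) yields $\EE Z^2\leq A$. The
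Cauchy--Schwarz and Markov inequalities now show that with probability at least
$1/A$
\begin{equation}\label{fav}
Z\geq\gamma/8,\qquad\sum_iz_i^3\leq A .
\end{equation}

Fix types which satisfy (\ref{fav}). For $\kappa\geq1$ let ${\bf Q}$ be the law
under which $\xi_i$ has rate $r_i=z_i+\kappa z_i^2$. The ${\bf Q}$-mean of
$W(T)/T$ is $y=g(T)/T+G$, where
\[
G=\frac1T\sum_iz_ie^{-Tz_i}\big(1-e^{-T\kappa z_i^2}\big)
\geq\max\Big\{\Gamma,\ \frac1A\sum_iz_i\min(1,\kappa z_i^2)\Big\}.
\]
For the second bound we used that the $z_i$ are bounded. It follows that
$y\geq\gamma/8+G/2$, and hence $y^2\geq\gamma G/4$. Next,
\[
\frac{z_i^2r_i^2}{e^{\delta r_i}-1}\leq A\kappa^{-1/2}z_i\min(1,\kappa z_i^2).
\]
Indeed, if $\kappa z_i^2\leq1$, the left-hand side is at most
$z_i^2r_i/\delta=\kappa z_i^3(\kappa^{-1}+z_i)/\delta$. Otherwise use
$z_i\leq(r_i/\kappa)^{1/2}$ and the boundedness of $r^{5/2}/(e^{\delta r}-1)$.

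Let ${\cal E}=\{W>0\mbox{ on }[\delta,T]\}$. Proposition \ref{Pmax}, with
$1-e^{-r_iT}\leq r_iT$, gives
\[
1-{\bf Q}({\cal E})\leq A\kappa^{-1/2}G/y^2\leq4A\kappa^{-1/2}/\gamma\leq1/2,
\]
once $\kappa$ is a sufficiently large constant. For the arrivals in $[0,T]$,
the relative entropy of ${\bf Q}$ with respect to the original law is at most
\[
T\sum_i\Big(r_i\log\frac{r_i}{z_i}-r_i+z_i\Big)
\leq T\sum_i\frac{(r_i-z_i)^2}{z_i}\leq2\kappa^2\sum_iz_i^3\leq A .
\]
This entropy is at least ${\bf Q}({\cal E})\log(1/\PP({\cal E}))-\log2$.
Therefore $\PP({\cal E})\geq1/A$ for all types satisfying (\ref{fav}). On
${\cal E}$ there is a busy period of length at least
$\tau_0+\delta\geq(1+\delta)\tau_0$, that is, $C_1\geq(1+\delta)n\beta_N$. This
proves ii). \hfill$\Box$

\bigskip\noindent
{\bf Proof of Corollary \ref{Co1}.} By (\ref{emp}), the functions
$y\mapsto1-\EE e^{-tnyY_N}$ and their derivatives converge to $1-\varphi(-cy)$
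and its derivative, locally uniformly in $y>0$. The limit is bounded and
concave. At $0+$ it is either positive, or zero with slope $c\,\EE|C|>1$. So it
has a unique positive fixed point $\beta$, where its slope is less than one.
Thus $\beta_N\to\beta$, and $\Lambda_N/n$ has a positive limit. Now apply
Theorem \ref{T1} i). \hfill$\Box$

\subsection{Proof of Theorem \ref{T2}.}

If $p<p_c$, then $\varphi'$ increases from $0$ to $\infty$ on
$(-\infty,\zeta)$, by Lemma \ref{Lsteep} (trivially for $p=0$). If
$p\geq p_c$, it increases from $0$ to $\chi^f$ on $(-\infty,0]$, and
$\varphi=\infty$ on $(0,\infty)$. Here $\chi^f=\infty$ for $p=p_c$, because
$\theta(p_c)=0$, while for $p>p_c$ all the moments of $(\pi_j)$ are finite by
(\ref{wulff}). So in case i) the root $s_*$ exists and $\varphi''(s_*)<\infty$.
In case ii) we put $s_*=0$. In both cases, by concavity,
\[
1/\alpha=s_*+c-c\varphi(s_*).
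\]
The strictly concave function $s+c-c\varphi(s)$ equals $c\theta$ at $0$. Since
either $\theta>0$ or $s_*\neq0$, we have $1/\alpha>0$.

Put $\nu_j=c\pi_je^{s_*j}$. Let $U_k=\sum_jj\,Po(k\nu_j)$, with independent
Poisson variables, and let $q_k=\PP\{U_k=k\}$. Note that $q_k>0$, as $\pi_1>0$.
Write $\varrho=(d-1)/d$.

\begin{lem}\label{Lqk}
As $k\to\infty$, we have $q_k\sim(2\pi c\varphi''(s_*)k)^{-1/2}$ in case i),
and $\log q_k\sim-\omega((1-c\chi^f)k)^{\varrho}$ in case ii). In both cases
$q_{k+1}/q_k\to1$.
\end{lem}

\noindent
{\bf Proof.} In case i), $U_k$ is a sum of $k$ independent copies of $U_1$,
which has span $1$, mean $1$ and variance $c\varphi''(s_*)$. The claim is then
the local limit theorem.

In case ii) we first show that
\begin{equation}\label{locw}
\log\pi_j\sim-\omega j^{\varrho}.
\end{equation}
The upper bound on $\pi_j$ is contained in (\ref{wulff}). For the lower bound
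we use two inequalities from \cite{G} (Lemma 6.102 and Theorem 8.61):
\[
\frac{\pi_{i+l}}{i+l}\geq\frac p{(1-p)^2}\,\frac{\pi_i}i\,\frac{\pi_l}l,
\qquad\pi_l\geq e^{-Al^{\varrho}} .
\]
Given small $\delta>0$ and large $j$, by (\ref{wulff}) there is
$i\in[(1-2\delta)j,(1-\delta)j]$ with $\pi_i\geq e^{-\omega j^\varrho}$. Taking
$l=j-i$ we get $\log\pi_j\geq-(\omega+A(2\delta)^\varrho+o(1))j^\varrho$, and
(\ref{locw}) follows.

The next step is the usual one-big-jump estimate for stretched exponential
tails. Let $\ell=(1-c\chi^f)k$. A compound Poisson law satisfies
\[
q_k=\sum_jj\nu_j\,\PP\{U_k=k-j\},
\]
and $(k-U_k)/\ell\to1$ in probability. With (\ref{locw}) this gives
$\log q_k\geq-(\omega+o(1))\ell^\varrho$. Conversely, for
$y=(\omega-\delta)\ell^{\varrho-1}$,
\[
q_k\leq k\sum_{j\geq\ell}\nu_j+
\exp\Big\{-yk+k\sum_{j<\ell}\nu_j(e^{yj}-1)\Big\}.
\]
The first term is $e^{-(\omega+o(1))\ell^\varrho}$. For $j<\ell$ we have
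$yj\leq(\omega-\delta)j^\varrho$, so the sum in the exponent is at most
$c\chi^fy+O(y^2)$. Since $ky^2=o(\ell^\varrho)$, the second term is at most
$e^{-(\omega-\delta+o(1))\ell^\varrho}$. This proves the claim in case ii).

Finally, with $\nu=\sum_j\nu_j$, write $q_k$ as the sum of
$e^{-k\nu}\prod_j(k\nu_j)^{r_j}/r_j!$ over all $(r_j)$ with $\sum_jjr_j=k$.
Adding $1$ to $r_1$ and to $k$ maps these terms bijectively onto the terms of
$q_{k+1}$ with $r_1\geq1$, and it multiplies each of them by
\[
e^{-\nu}\Big(1+\frac1k\Big)^{\sum_jr_j}\,\frac{(k+1)\nu_1}{r_1+1}.
\]
This factor is close to $1$ when $r_1/k$ is close to $\nu_1$ and $\sum_jr_j/k$
is close to $\nu$. By the Poisson tail bounds, the other terms of $q_k$ and
$q_{k+1}$ have exponentially small sums. These are negligible, because
$q_k=e^{-o(k)}$. \hfill$\Box$

\bigskip

We now exclude components of intermediate size. Take $s=s_*$ if $s_*\neq0$, and
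a small negative $s$ otherwise, so that $s+c-c\varphi(s)>0$. By (\ref{emp}),
and by (\ref{sub}) with an exponent in $(s,\zeta)$ if $s>0$, we have
$t\sum_ix_ie^{sx_i}\to c\varphi(s)$ in probability. Summing (\ref{comp}) over
$I$, we see that, given the types, the expected number of components of size
$k$ is at most
\[
\frac1{tk^2}\exp\Big\{-k\Big(s+tn-tk-t\sum_ix_ie^{sx_i}\Big)\Big\}.
\]
For a small fixed $0<\delta<1/\alpha$, {\bf whp} this is at most
$e^{-\delta k}/t$ for all $k\leq\delta n$. Hence {\bf whp} there is no
component of size in $(J,\delta n]$, where $J=\lceil2\delta^{-1}\log n\rceil$.
If $c<c^{cr}$, then {\bf whp} no component is larger than $\delta n$, by
(\ref{third}) and (\ref{sub}). If $c>c^{cr}$, we take $\delta<\beta$, and then
{\bf whp} exactly one is, by Corollary \ref{Co1}. So {\bf whp} $C^*$ is the
largest component size not exceeding $J$.

Put $w_i=tx_ie^{s_*x_i}$. We claim that for some $0<\eta<1$, {\bf whp}
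\begin{equation}\label{good}
\sum_{j\leq J}\Big|\sum_{i:\,x_i=j}w_i-\nu_j\Big|\leq n^{-\eta},\qquad
\max_{i:\,x_i\leq J}w_i\leq n^{-\eta}.
\end{equation}
The inner sum equals $tn\widehat\pi_je^{s_*j}$, so for $s_*\leq0$ this follows
from (\ref{emp}). If $s_*>0$, choose $s'\in(s_*,\zeta)$. Use (\ref{emp}) for
$j\leq j_0$, where $j_0$ is a small multiple of $\log n$. By (\ref{sub}), the
remaining terms have total mean $O(e^{-(s'-s_*)j_0})$. Also
$\max_ie^{s_*x_i}=O_P(n^{s_*/s'})$ by (\ref{sub}). This proves (\ref{good}).

\begin{lem}\label{Lfac}
Fix $r\geq1$, and condition on types which satisfy (\ref{good}). Uniformly in
$k_1,\ldots,k_r\leq J$, the expected number of ordered $r$-tuples of distinct
tree components of sizes $k_1,\ldots,k_r$ is
\[
(1+o(1))\prod_{l=1}^r\frac n{ck_l^2}\,e^{-k_l/\alpha}q_{k_l}.
\]
\end{lem}

\noindent
{\bf Proof.} Only the indices $i$ with $x_i\leq J$ are used below. Let
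$k=\sum_lk_l$, and let $V_{il}$ be independent $Po(k_lw_i)$ variables. By
(\ref{tree}), the expectation equals
\[
\frac{\exp\{-k(s_*+tn-\sum_iw_i)+tk^2/2\}}{\prod_ltk_l^2}\,
\PP\Big\{\sum_ix_iV_{il}=k_l\ \ \forall l,\quad\sum_lV_{il}\leq1\ \ \forall i\Big\}.
\]
The second condition in the probability fails with probability at most
$k^2\sum_iw_i^2=O(J^2n^{-\eta})$. Coupling the Poisson variables by means of
(\ref{good}), we find that the probability is
$\prod_lq'_{k_l}+O(J^2n^{-\eta})$, where for $u\leq J$
\[
q'_u:=\PP\Big\{\sum_{j\leq J}j\,Po(u\nu_j)=u\Big\}
=q_u\exp\Big\{u\sum_{j>J}\nu_j\Big\}.
\]
By Lemma \ref{Lqk}, $\min_{u\leq J}q_u=n^{-o(1)}$, so the error term is
negligible. It remains to use $tn=c+O(1/n)$ and
$\sum_iw_i+\sum_{j>J}\nu_j=c\varphi(s_*)+O(n^{-\eta})$. \hfill$\Box$

\bigskip

Define
\[
\mu_N(k)=\sum_{j\geq k}\frac n{cj^2}\,e^{-j/\alpha}q_j ,
\]
and note that $\mu_N(J)\to0$. Take any sequence $k=k(N)\geq1$, and pass to a
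subsequence along which $\mu_N(k)\to\mu\in[0,\infty]$. If $\mu<\infty$, then by
Lemma \ref{Lfac} and the method of moments the number of tree components of
size in $[k,J]$ converges in law to $Po(\mu)$. By (\ref{comp}), the expected
number of other components of such a size is $O(tJ^2)=o(1)$. If $\mu=\infty$,
the first two moments show that {\bf whp} there is a tree component of size in
$[k,J]$. Therefore
\begin{equation}\label{poi}
\sup_{k\geq1}\big|\PP\{C^*<k\}-e^{-\mu_N(k)}\big|\rightarrow0 .
\end{equation}
Since $q_{k+1}/q_k\to1$, as $k\to\infty$ we have
\[
\frac{\mu_N(k)}n\sim\frac{e^{-k/\alpha}q_k}{c(1-e^{-1/\alpha})k^2}.
\]
Let $k_N$ be the least $k$ with $\mu_N(k)\leq1$, and put
$a_N=k_N+\alpha\log\mu_N(k_N)$. Then $k_N\sim\alpha\log n$, $a_N=k_N+O(1)$, and
$\mu_N(k)\sim e^{-(k-a_N)/\alpha}$ whenever $k-a_N$ is bounded. Together with
(\ref{poi}) and monotonicity in $k$ this proves (\ref{gum}). Moreover,
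\[
a_N/\alpha=\log n+\log q_{k_N}-2\log k_N-\log\big(c(1-e^{-1/\alpha})\big)+o(1).
\]
Lemma \ref{Lqk} now gives both formulas for $a_N$, since a change of $a_N$ by
$o(1)$ does not affect (\ref{gum}). \hfill$\Box$

\subsection{Proof of Theorem \ref{T3}.}

\noindent
{\it Part i).} We use the following result, written for the masses
$x_iS_3^{1/3}/S_2$.

\medskip\noindent
{\bf Theorem} [\cite{A}, Proposition 4] {\it Let the types be deterministic,
with $\max_ix_i=o(S_3^{1/3})$ and $(tS_2-1)S_2S_3^{-2/3}\to\lambda$. Then
$S_3^{1/3}S_2^{-1}(C_j)_{j\geq1}$ converges in law in $\ell^2$ to
$(\gamma_j(\lambda))_{j\geq1}$.}

\medskip

Let us show that $M^3=o(\sigma_3)$. Fix a large integer $K$, put
$\ell=\lfloor N/K\rfloor$, and let $M'$ be the value of $M$ for the box
$B(\ell)$. There are at most $AK^d$ translates of $B(\ell)$ inside $B(N)$ such
that every subset of $B(N)$ of diameter at most $\ell$ lies in one of them;
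here $A=A(d)$. By the assumption on the diameters and (\ref{hut}),
\[
\PP\{\max_ix_i\geq yM'\}\leq AK^de^{-y/A}+o(1),
\]
so that $M\leq AM'\log K$ for large $N$. On the other hand, $B(N)$ contains at
least $(K/2)^d$ disjoint translates of $B(\ell)$, and merging clusters can only
increase $S_3$. Thus $\sigma_3\geq K^d(M')^3/A$ by (\ref{half}). Hence
$\limsup M^3/\sigma_3\leq AK^{-d}\log^3K$ for every large $K$, as required.

Now (\ref{hut}), (\ref{mom}) and (\ref{bkvar}) give
\[
\max_ix_i=o_P(\sigma_3^{1/3}),\qquad
\sigma_3^{2/3}\leq AM\sigma_2\sigma_3^{-1/3}=o(\sigma_2),
\]
\[
\Var S_2\leq AM\sigma_3=o(\sigma_3^{4/3}),\qquad
\Var S_3\leq AM^3\sigma_3=o(\sigma_3^2).
\]
Consequently $t\sigma_2\to1$, and in probability $S_2/\sigma_2\to1$,
$S_3/\sigma_3\to1$ and $(tS_2-1)S_2S_3^{-2/3}\to\lambda$. Aldous's theorem,
applied conditionally on the types, proves i).

\medskip\noindent
{\it Part ii).} Write $\eps=\eps_N$, and fix $0<s'<\zeta$. By (\ref{emp}) and
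(\ref{sub}), with probability as close to one as we wish, the types satisfy
\[
|S_2-\sigma_2|+|S_3-\sigma_3|\leq A\sqrt n,\qquad\sum_ie^{s'x_i}\leq An,\qquad
\widehat\pi_1\geq\pi_1/2 .
\]
We condition on such types. Then $tn\to1/\chi$, $1-tS_2\sim\eps$ and
$tS_3\to\chi_2/\chi$. By (\ref{third}) we have $C_1\leq n^{2/3}$ {\bf whp}, and
by (\ref{cyc}) the non-tree components have total size $O_P(\eps^{-2})$. It
remains to count tree components of size at most $n^{2/3}$.

Define $s$ by $t\sum_ix_i^2e^{sx_i}=1$, and put $w_i=tx_ie^{sx_i}$ and
$\Theta=s+tn-\sum_iw_i$. Taylor's formula gives
\[
s\sim\frac{\eps\chi}{\chi_2},\qquad
\Theta=s(1-tS_2)-\tfrac12s^2tS_3+O(s^3)\sim\frac{\eps^2\chi}{2\chi_2}.
\]
Let $\eps^{-2}\leq k\leq n^{2/3}$. By (\ref{tree}), the expected number of tree
components of size $k$ is
\begin{equation}\label{Tk}
\frac1{tk^2}\,e^{-(s+tn)k+tk^2/2}\prod_i(1+kw_i)\ \PP\{\Sigma=k\},
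\end{equation}
where $\Sigma=\sum_ix_iV_i$ and the $V_i$ are independent Bernoulli variables
with means $kw_i/(1+kw_i)$. We have $\sum_iw_i^2=t(1+O(\eps))$ and
$\sum_iw_i^3=O(n^{-2})$. Hence the terms $tk^2/2$ cancel:
\[
e^{-(s+tn)k+tk^2/2}\prod_i(1+kw_i)=\exp\{-\Theta k+O(\eps k^2/n)+O(1)\}.
\]
Here $\eps k^2/n\leq\eps n^{-1/3}k=o(\Theta k)$.

Further, $\EE\Sigma=k+O(k^2/n)=k+O(\sqrt k)$. The part of $\Sigma$ coming from
the macro-vertices of type $1$ is binomial with variance of order $k$. The rest
is independent of it and has variance $O(k)$. Chebyshev's inequality for the
latter and the local limit theorem for the former show that $\PP\{\Sigma=k\}$
is of order $k^{-1/2}$. So, uniformly in our range of $k$, (\ref{Tk}) is within
constant factors of
\[
nk^{-5/2}e^{-(1+o(1))\Theta k}.
\]

Fix $0<\delta<1$ and let $k_\pm=(1\pm\delta)\Theta^{-1}\log(n\eps^3)$, so that
$\eps^{-2}\ll k_\pm\ll n^{2/3}$. The sum of (\ref{Tk}) over
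$k_+\leq k\leq n^{2/3}$ is at most $(n\eps^3)^{-\delta+o(1)}$. Hence $C_1<k_+$
{\bf whp}. The sum over $k_-\leq k\leq k_-+\eps^{-2}$ is
$(n\eps^3)^{\delta+o(1)}$, so the number $Z$ of components of size at least
$k_-$ has $\EE Z\to\infty$. The BK inequality gives
$\PP\{Z\geq j\}\leq\PP\{Z\geq1\}^j$ for all $j$, which forces
$\PP\{Z\geq1\}\to1$. This proves ii). \hfill$\Box$

\bigskip\noindent
{\bf Proof of Corollary \ref{Co2}.} We have
$n\chi-\sigma_2=\sum_v(\chi-\EE|C^N(v)|)$. A vertex at distance $j$ from the
boundary of $B(N)$ contributes at most $\EE\{|C|\,{\bf 1}\{|C|>j\}\}$, which is
summable in $j$. Its contribution tends to $\chi-\EE|C^{(j)}|>0$ when its
distance to all faces but one tends to infinity. The number of vertices at
distance $j$ is at most $2dn^{1-1/d}$, and is asymptotic to this for fixed $j$.
So $0<b<\infty$, and by dominated convergence
$\sigma_2=n\chi-(b+o(1))n^{1-1/d}$. For $c=1/\chi$ this gives
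\[
\eps_N=\Big(\frac b\chi+o(1)\Big)n^{-1/d}+O\Big(\frac1n\Big),\qquad
\lambda_N=-(1+o(1))\,\eps_N\,n^{1/3}\chi\chi_2^{-2/3}.
\]
Apply Theorem \ref{T3} i) if $d\leq3$, and Theorem \ref{T3} ii) if $d\geq4$.
\hfill$\Box$

\end{document}
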